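# The Joint Cost of Noise and Nonsmoothness in Convex Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the number of noisy subgradients needed to minimize a Lipschitz convex function over a convex body in $\mathbb R^n$. The known lower bounds measure either the statistical cost of the noise or the cost of the noiseless problem. We show that the complexity can exceed the sum of these two costs by a power of the dimension. On the unit $\ell_1$ ball, with Gaussian noise of variance $\sigma^2$ per coordinate and accuracy $\varepsilon\le n^{-3/2}$, we prove a lower bound of order $n(\sigma/\varepsilon)^{2/5}$, up to a logarithm. This improves polynomially on the bound of Raginsky and Rakhlin. The same construction answers in the negative an open problem of Marsden, O'Carroll, Sidford and Zhang on oracles with bounded variance. We also improve the known upper bounds for both kinds of oracle. In particular, we show that the Gaussian width determines the complexity of the subgradient-only problem on every domain, up to logarithms, once the accuracy is fine enough.

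## I. Introduction

A method that solves
$$\min\{f(x):x\in\mathsf X\}$$
from noisy subgradients faces two obstacles. It has to average out the noise, and it has to locate the few affine pieces of $f$ that matter. The oracle model of Nemirovski and Yudin [1] measures both in the same unit, the number of queries. This paper asks whether the two costs can be paid separately.

Raginsky and Rakhlin [2] studied oracles that add $\mathcal N(0,\sigma^2I_n)$ noise to a subgradient. Their Theorem 2 states that, if $\mathsf X$ contains the cube $sB_\infty^n$, then $\Omega(n^2s^2\sigma^2/\varepsilon^2)$ queries are needed to reach accuracy $\varepsilon$. They give a smaller bound when noisy function values are also supplied. Agarwal *et al.* [3] proved related bounds for other noise models. Yang and Yuan [4] recently showed that, for linear objectives, the relevant parameter of the domain is its Gaussian width. All these bounds are statistical. They are proportional to $\sigma^2$, and so say little when the noise is weak.

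Weak noise was examined by Marsden *et al.* [5]. For isotropic noise of total variance $\sigma_V^2$ and a minimizer of norm at most $R$, they showed that $\tilde O(S+n)$ queries suffice, where $S=R^2\sigma_V^2/\varepsilon^2$. This is the statistical cost plus the cost of a noiseless cutting-plane method. Their tail assumption was later relaxed to a variance bound in each direction [6]. For arbitrary noise of total variance $\sigma_V^2$ they obtained $\tilde O(nS+n)$, and they asked whether $\tilde O(S+n)$ is possible [5, Open Problem 1].

We show that it is not, and that additivity also fails in the Gaussian model of [2]. In our construction the relevant pieces of the objective can be seen only inside a thin tube. The noise is too weak to hide these pieces, but it does hide the direction of the tube. Each time the algorithm advances, it must find the tube again, at a cost of about $n$ queries. To the best of our knowledge, this gives the first lower bound for Lipschitz convex programming with noisy subgradients that polynomially exceeds the sum of the noiseless complexity and the complexity of linear objectives.

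Several ingredients have precedents. Masking one branch of a convex function by a hidden linear tube is an idea of Rajaraman and Han [7], who used it for zeroth-order oracles. Chains of affine functions with decreasing offsets come from Nemirovski [8], and walls that screen distant queries come from Bubeck *et al.* [9]. Charging a noiseless query only for the identity of the active piece is in the spirit of [10]. Our algorithm combines continuous exponential weights with cuts, a pairing used for convex bandits in [11]. Its regularizer comes from Gaussian smoothing of the support function, as in [12].

### A. Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $B_p^n$ for the unit $\ell_p$ ball, and $G$ for a standard Gaussian vector. A convex body $\mathsf X$ is a compact convex set with nonempty interior. It has diameter $D$, support function $h(\xi)=\max_{x\in\mathsf X}\xi^\top x$, and Gaussian width $w=\mathbb E\,h(G)$. Recall that $D/\sqrt{2\pi}\le w\le\sqrt n\,D$.

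The letters $c,C$ denote positive absolute constants, which may change from line to line. Logarithms are natural, and $\tilde O$ hides polylogarithmic factors.

## II. Noisy oracles and their information-based complexity

A *$T$-step algorithm* chooses points $x_1,\dots,x_{T+1}$. Each is a measurable function of the earlier oracle responses and of an independent random seed. The first $T$ points are queries, and the last is the output. The noise is independent from query to query. We consider two problem classes.

**Example 1** (Gaussian oracles [2]). The objectives are the convex $1$-Lipschitz functions on $\mathbb R^n$. Queries and output lie in $\mathsf X$, and the error is $f(x_{T+1})-\min_{\mathsf X}f$. The *subgradient-only Gaussian* (SOG) oracle returns $g(x)+\sigma G$, where $g(x)\in\partial f(x)$. The *first-order Gaussian* (FOG) oracle also returns $f(x)$ plus independent $\mathcal N(0,\sigma^2)$ noise. We let $K(\varepsilon)$ be the least $T$ for which some algorithm has expected error below $\varepsilon$, for every objective and every measurable selector $g$.

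**Example 2** (Bounded variance [5]). The objectives are the differentiable convex $L$-Lipschitz functions on $\mathbb R^n$ that have a global minimizer in $RB_2^n$. Queries are unrestricted. The response $Y$ satisfies $\mathbb EY=\nabla f(x)$ and $\mathbb E\|Y-\nabla f(x)\|^2\le\sigma_V^2$. We let $K_V(\varepsilon)$ be the least $T$ for which some algorithm always attains error at most $\varepsilon$ with probability at least $2/3$. We put $S=R^2\sigma_V^2/\varepsilon^2$.

Our lower bounds use one fixed local selector: $g(x)$ is the lexicographically largest element of $\partial f(x)$. For a maximum of finitely many affine functions, this is the gradient of one of the active pieces.

## III. Preview of the results

Let $\mathsf X\supseteq aB_1^n$, let $n$ and $\sigma a/\varepsilon$ be larger than an absolute constant, and let $\varepsilon\le an^{-3/2}$. For the SOG oracle, Theorem 1 and Proposition 2 give
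$$K(\varepsilon)\ \ge\ c\left[\frac{\sigma^2w^2}{\varepsilon^2}+\frac n{\log n}\min\left\{\Big(\frac{\sigma a}{\varepsilon}\Big)^{2/5},\,n^{1/3}\right\}\right].\tag{1}$$
If $\mathsf X\supseteq sB_\infty^n$, then $w\ge\sqrt{2/\pi}\,ns$, so the first term already contains the SOG bound of [2]. That term is essentially due to [4]. The second term is our main contribution. It holds for the FOG oracle too, and even when function values are exact.

As an illustration, take $\mathsf X=B_1^n$, $\varepsilon=n^{-3/2}$ and $\sigma=1/n$. The bound of [2] is then of order $n$. Linear objectives can be minimized with $O(n\log n)$ queries [4], and so can all objectives when there is no noise [1]. Yet (1) shows that
$$K(\varepsilon)\ge c\,n^{6/5}/\log n .$$

In the other direction, Theorem 3 gives, for every convex body,
$$K(\varepsilon)=\tilde O\left(\frac{\sigma^2w^2}{\varepsilon^2}+n+\frac{n\sigma D}{\varepsilon}\right).\tag{2}$$
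For bounded variance, Theorems 2 and 3 give
$$\frac{cn}{\log n}\min\{S^{1/7},n^{1/3}\}\ \le\ K_V(\varepsilon)\ \le\ \tilde O\big(S+n+n\sqrt S\big).\tag{3}$$
The lower bound in (3) requires $n,S\ge C$ and $L\ge n\varepsilon/R$. It rules out the rate $\tilde O(S+n)$. The upper bound replaces the term $nS$ of [5] by $S+n\sqrt S$.

## IV. Setting the stage: a chain hidden in a tube

### A. A random objective

Fix an even integer $k\ge4$. Put $q=400k^2$ and $m=kq$. Suppose that $n\ge2m$, and let $d=n-m$. We write points of $\mathbb R^n$ as $(u,v)\in\mathbb R^m\times\mathbb R^d$ and divide the coordinates of $u$ into $k$ blocks of size $q$.

Nature draws a *key* $\pi_j$ uniformly from block $j$, independently for $j=1,\dots,k$. It also draws an independent $d\times m$ standard Gaussian matrix $W$, with rows $W_i^\top$. The objective is $\phi=\max\{\phi_1,\phi_2,\phi_3\}$, where
$$\begin{aligned}
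\phi_1(u)&=\max_{1\le j\le k}\,(2k-j-u_{\pi_j})&&\text{(the chain)},\\
\phi_2(u)&=\max\{2\|u\|_\infty,\ \|u\|_1/k\}-4k&&\text{(the wall)},\\
\phi_3(u,v)&=\|v-64kWu\|_\infty&&\text{(the tube)}.
\end{aligned}$$
This is a nonnegative maximum of finitely many affine functions. It vanishes at
$$u^*=2k\sum_je_{\pi_j},\qquad v^*=64kWu^*.$$

The event $\|W\|\le3\sqrt n$ has probability at least $1-e^{-n/2}$ [13, Thm. II.13]. Every minimizer of $\phi$ has $\|u\|_\infty\le2k$, $\|u\|_1\le4k^2$ and $v=64kWu$. On this event, therefore, every minimizer satisfies
$$\|u\|\le3k^{3/2},\qquad\|v\|\le576k^{5/2}\sqrt n,\tag{4}$$
and every subgradient $(g^u,g^v)$ satisfies
$$\|g^u\|\le192k\sqrt n,\qquad\|g^v\|\le1.\tag{5}$$

We give the algorithm a *strong oracle*. It accepts any query in $\mathbb R^n$ and returns
$$\big(\phi(u,v),\ \ g^u+64k^{3/2}G,\ \ g^v\big),$$
where $(g^u,g^v)$ is the lexicographically largest subgradient. Thus the value and $g^v$ are exact.

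### B. Visible points and anchors

Call $(u,v)$ *visible* if
$$\max\{\phi_2(u),\phi_3(u,v)\}\le2k+\|u\|_\infty .$$
Visibility does not depend on the keys. Since $\phi_1(u)<2k+\|u\|_\infty$, no piece of the chain is active at a point that is not visible. A visible point satisfies
$$\|u\|_\infty\le6k,\qquad\|u\|_1\le12k^2,\qquad\|v-64kWu\|_\infty\le8k.\tag{6}$$

Given a run $x_t=(u_t,v_t)$, $1\le t\le T+1$, we define matrices $M_t$, starting from $M_0=I_m/8$. Call $x_t$ an *anchor* if it is visible and
$$u_t^\top M_{t-1}^{-1}u_t>1 .$$
In that case put $M_t=M_{t-1}+u_tu_t^\top$. Otherwise put $M_t=M_{t-1}$. Informally, an anchor is a visible point in a direction that earlier anchors do not cover.

### C. Information bounds

Let $r=k/2$. We first show that anchors are expensive.

**Lemma 1.** *If $T\le kn/(240\log n)$, then any $T$-step algorithm produces $r$ or more anchors with probability at most $2e^{-kn/80}$.*

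*Proof.* Condition on the keys and the seed. Give each query a *label* consisting of its visibility bit and the vector $g^v\in\{0,\pm e_1,\dots,\pm e_d\}$. Give the output its visibility bit only. A *script* is any sequence of possible labels. There are $2(4d+2)^T\le2n^{2T}$ scripts.

Each script defines a *scripted run*, which uses the same $W$ and the same noise as the true run:

- If the label contains $\pm e_i$, the response is the value and the noisy gradient of the affine function $\pm(v_i-64kW_i^\top u)$, whether or not this piece is active.
- If the label contains $0$, the response is that of the strong oracle for $\max\{\phi_1,\phi_2\}$.
- Anchors are computed from the scripted visibility bits.

The true run coincides with the scripted run of its own label sequence. It is therefore enough to bound, for each script, the probability of the following event $E$: the scripted run has at least $r$ anchors, and the first $r$ of them are really visible.

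Fix a script, and let $N_i$ be the number of its labels that contain $\pm e_i$. The run observes $W_i$ only through $N_i$ independent copies of $W_i+\sqrt k\,G$ and $N_i$ exact linear functionals. Each functional is determined by earlier responses. Conditioning on one response at a time shows that, given all responses, the rows $W_i$ are independent Gaussian vectors with covariances
$$(1+N_i/k)^{-1}P_i,$$
where $P_i$ is an orthogonal projection of corank at most $N_i$.

Now condition on the responses, which determine the anchors, and suppose there are at least $r$ of them. Let $A$ be the $r\times m$ matrix whose rows are the $u$-parts of the first $r$. Let $b_i\in\mathbb R^r$ list the $i$th coordinates of their $v$-parts. We may assume that the rows of $A$ obey the first two bounds in (6), since otherwise $E$ fails. Then $\|A\|^2\le72k^3r$, so $1+8\|A\|^2\le n^2$.

Each anchor at least doubles $\det M_t$, so $\det(I+8AA^\top)\ge2^r$. The matrix $AA^\top-AP_iA^\top$ is positive semidefinite of rank at most $N_i$. By eigenvalue interlacing,
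$$\det(I+8AP_iA^\top)\ge2^rn^{-2N_i}.\tag{7}$$

Consider a row with $N_i\le k$, and put $\xi_i=(64kAW_i-b_i)/(16k)$. This is a Gaussian vector with covariance at least $8AP_iA^\top$. By (6), the event $E$ forces $\|\xi_i\|^2\le r/4$. A Gaussian vector $\xi$ with covariance $\Gamma$ and any mean satisfies $\mathbb Ee^{-\|\xi\|^2/2}\le\det(I+\Gamma)^{-1/2}$. Hence, by (7),
$$\Pr(\|\xi_i\|^2\le r/4)\le e^{r/8}\,2^{-r/2}\,n^{N_i}\le e^{-r/5}n^{N_i}.$$

Since $\sum_iN_i\le T\le kd/2$, at least $d/2$ rows have $N_i\le k$. Independence of the rows gives $\Pr(E)\le e^{-rd/10}n^T$. Summing over scripts and using $rd\ge kn/4$, we obtain the bound
$$2\exp(-kn/40+3T\log n)\le2e^{-kn/80}.\qquad∎$$

Next we show that many anchors are necessary, however many queries are made.

**Lemma 2.** *For any $T$-step algorithm, the probability that $\phi(x_{T+1})\le k/2$ and there are fewer than $r$ anchors is at most $\frac43\,2^{-k}$.*

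*Proof.* Condition on $W$, the noise and the seed, so that the run is a function of the keys. Say that coordinate $i$ is *exposed* at time $t$ if $(M_t)_{ii}\ge1/4$. Every visible $x_t$, anchor or not, has $u_t^\top M_t^{-1}u_t\le1$. By the Cauchy–Schwarz inequality, $u_{t,i}^2\le(M_t)_{ii}$. Therefore
$$|u_{t,i}|<1/2\quad\text{if $x_t$ is visible and $i$ is unexposed at time $t$.}\tag{8}$$
If $i$ is exposed, the squares of the $i$th coordinates of the anchors sum to at least $1/8$. Their absolute values then sum to more than $1/3$. By (6), fewer than $r$ anchors can expose at most $N=3\cdot12k^2r=18k^3$ coordinates.

Consider a decoder that knows everything we have conditioned on, but not the keys. It reproduces the run by asking two kinds of questions.

1. When coordinates become exposed, it goes through them in increasing order. For each one whose block has a key not yet known, it asks whether this coordinate is the key.
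2. At the start, and after step 1 for each anchor, it finds the least $J$ such that $\pi_J$ is unexposed, if there is one. If $\pi_J$ is not yet known, it asks for its value. We call this answer a *hint*.

The answers in step 1 tell the decoder exactly which keys are exposed, so it can find $J$.

These answers suffice to compute every response. The decoder can test visibility itself, and the response at a point that is not visible does not involve the keys. At a visible point, (8) shows that each unexposed key $\pi_j$ with $j>J$ satisfies
$$2k-j-u_{t,\pi_j}<2k-J-\tfrac12<2k-J-u_{t,\pi_J}.$$
So all pieces whose keys are unknown to the decoder are inactive.

Suppose now that the event in the lemma occurs. Then $x_{T+1}$ is visible, and $u_{T+1,\pi_j}\ge k/2$ for every $j$. By (8), all keys are exposed, so the decoder has learned all of them. It has received at most $r$ hints. Hence some number $l\ge k/2$ of the keys were learned from positive answers in step 1.

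The keys can be recovered from the positions of these $l$ answers among at most $N$ questions, together with the list of $k-l$ hints. There are at most $\binom Nlq^{k-l}$ such records, and $q^k$ equally likely choices of keys. The probability is thus at most
$$\sum_{l=k/2}^k\binom Nlq^{-l}\le\sum_{l\ge k/2}\Big(\frac{eN}{lq}\Big)^l\le\sum_{l\ge k/2}\Big(\frac{36e}{400}\Big)^l\le\frac43\,2^{-k}.\qquad∎$$

The probabilities in the two lemmas sum to less than $1/10$. Conditioning on $\|W\|\le3\sqrt n$ gives the following.

**Proposition 1.** *For any algorithm that makes $T\le kn/(240\log n)$ queries to the strong oracle, there is a realization of $\phi$ that satisfies (4) and (5) and for which*
$$\Pr\big(\phi(x_{T+1})\le k/2\big)\le1/5 .$$

## V. Lower bounds

We apply Proposition 1 to the functions
$$f(y,z)=\gamma\,\phi(y/\alpha,\,z/\beta),\qquad\gamma=6\varepsilon/k,\tag{9}$$
for suitable $\alpha,\beta>0$. Note that $\min f=0$, and that $f>3\varepsilon$ exactly where $\phi>k/2$. Positive rescaling of coordinates preserves the lexicographic order. The strong oracle for $\phi$ therefore supplies the value and a subgradient of $f$, exact except for Gaussian noise on the $y$-part, whose standard deviation per coordinate is
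$$\sigma_0=64k^{3/2}\gamma/\alpha .$$

### A. Gaussian oracles

**Theorem 1.** *Suppose that $\mathsf X\supseteq aB_1^n$, $n\ge C$, and $\varepsilon\le a\min\{n^{-3/2},\sigma/C\}$. Then, for both the SOG and the FOG oracle,*
$$K(\varepsilon)\ge\frac{cn}{\log n}\min\left\{\Big(\frac{\sigma a}\varepsilon\Big)^{2/5},\ n^{1/3}\right\}.$$
*With fewer queries, every algorithm has error above $3\varepsilon$ with probability at least $4/5$ on some objective. This remains true if function values are exact and queries outside $\mathsf X$ are allowed.*

*Proof.* Let $k$ be the largest even integer not exceeding $c_0\min\{(\sigma a/\varepsilon)^{2/5},n^{1/3}\}$, where $c_0$ is a small absolute constant. If $C$ is large enough, then $k\ge4$. If $c_0$ is small enough, then $n\ge800k^3$. In (9) take
$$\alpha=a/(4k^2),\qquad\beta=2\gamma .$$
We check three conditions for realizations that satisfy (4) and (5). Each holds when $c_0$ is small.

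First, $f$ has a minimizer in $\mathsf X$. Indeed, $\|\alpha u^*\|_1=a/2$, and (4) gives
$$\|\beta v^*\|_1\le6912\,\varepsilon k^{3/2}n\le6912\,c_0^{3/2}a\le a/2 .$$

Second, $f$ is $1$-Lipschitz. By (5), the $z$-part of a subgradient has norm at most $1/2$. The $y$-part has norm at most
$$4608\,\varepsilon k^2\sqrt n/a\le4608\,k^2/n\le1/2 .$$

Third, $\sigma_0=1536\,\varepsilon k^{5/2}/a\le\sigma$. Either Gaussian oracle for $f$ can thus be simulated from the strong oracle by adding independent noise.

Proposition 1 now shows that $kn/(240\log n)$ queries leave an error above $3\varepsilon$ with probability at least $4/5$. ∎

The first term of (1) is the lower bound of [4, Prop. 2.1], adapted to Lipschitz objectives. The proof is in the Appendix.

**Proposition 2.** *If $\varepsilon\le cw/\sqrt n$, then $K(\varepsilon)\ge\sigma^2w^2/(16\varepsilon^2)$ for the SOG oracle. For the FOG oracle the same holds with $\sigma^2/(1+D^2)$ in place of $\sigma^2$.*

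### B. Oracles with bounded variance

In the construction, only $m=400k^3$ coordinates need to be noisy. The total variance can therefore be kept small.

**Theorem 2.** *If $n\ge C$, $S\ge C$ and $L\ge n\varepsilon/R$, then*
$$K_V(\varepsilon)\ge\frac{cn}{\log n}\min\{S^{1/7},\,n^{1/3}\}.$$

*Proof.* Let $k$ be the largest even integer not exceeding $c_0\min\{S^{1/7},n^{1/3}\}$. In (9) take
$$\alpha=\frac R{6k^{3/2}},\qquad\beta=\frac R{1152\,k^{5/2}\sqrt n}.$$
By (4), all minimizers of $f$ have norm at most $R/\sqrt2$. By (5), the Lipschitz constant of $f$ is at most $C\varepsilon k^{3/2}\sqrt n/R$, which is at most $L$ for small $c_0$. The total noise variance is $m\sigma_0^2\le Ck^7\varepsilon^2/R^2$, which is at most $\sigma_V^2$ for small $c_0$.

Fix an algorithm with $T\le kn/(240\log n)$. Proposition 1 gives an $f$ on which it attains error at most $3\varepsilon$ with probability at most $1/5$.

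It remains to make $f$ differentiable. Let $U$ be uniform on $B_2^n$, and put
$$f_\rho(x)=\mathbb E\,f\big(x+(\rho,\rho^2,\dots,\rho^n)+\rho^{n+1}U\big).$$
This function is differentiable, convex and $L$-Lipschitz. It converges uniformly to $f$ as $\rho\downarrow0$, so for small $\rho$ it has a minimizer in $RB_2^n$.

Fix $x$. For all small $\rho$, the active piece at $x$ with the lexicographically largest gradient dominates the other pieces on the whole ball over which we average. Hence $\nabla f_\rho(x)=g(x)$ for all small $\rho$.

Run the algorithm on $f$ and on $f_\rho$ with the same noise and seed. By induction on $t$, for each realization the two runs coincide once $\rho$ is small enough. The probability of error at most $\varepsilon$ on $f_\rho$ is therefore at most $1/5+o(1)$, which is less than $2/3$. ∎

**Corollary 1.** *Let $R=L=1$, $\varepsilon=1/n$ and $\sigma_V=n^{-1/2}$, with $n\ge C$. Then $S=n$, but $K_V(\varepsilon)\ge cn^{8/7}/\log n$. Thus Open Problem 1 of [5] has a negative answer.*

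## VI. Upper bounds

We treat the two problem classes together, with the following conventions.

- In Example 1, put $L=1$, $\tau=\sigma w$ and $\kappa=\sigma D$. Only subgradients will be used.
- In Example 2, put $\mathsf X=RB_2^n$ and $\tau=\kappa=\sigma_VD$.

Let $\ell=\log\big(2+n+(LD+\tau)/\varepsilon\big)$. We assume that $\varepsilon\le LD$, since otherwise no query is needed.

### A. Log-concave weights

Given a convex function $\psi$ on $\mathsf X$, call a probability density *admissible* if it is proportional to $\exp(-n\psi(x)+\xi^\top x)$ on the intersection of $\mathsf X$ with a polyhedron, and zero elsewhere. For such a density $p$, with mean $x_p$ and covariance $\Sigma_p$, define
$$\|\xi\|_p=(\xi^\top\Sigma_p\xi)^{1/2},\qquad\Lambda_p(\xi)=\log\int e^{\xi^\top(x-x_p)}p(x)\,dx .$$
The next two lemmas are proved in the Appendix.

**Lemma 3.** *There is a convex $\psi:\mathsf X\to[0,1]$ such that every admissible $p$ satisfies $\operatorname{tr}\Sigma_p\le w^2/n$ in Example 1, and $\Sigma_p\preceq(D^2/n)I_n$ in Example 2. In both cases, an oracle response $Y$ with mean $g$ satisfies*
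$$\mathbb E\,\Lambda_p(-\eta Y)\le C\eta^2\big(\|g\|_p^2+\tau^2/n\big)\qquad\text{whenever }\eta\|g\|_p\le1/2 .$$

**Lemma 4.** *Let $p$ be admissible, $x,x^*\in\mathsf X$, and $\theta\ge\tau/\sqrt n$. Let $b\ge C$ be an integer. From $b$ queries at $x$ one can estimate $g(x)$ with an error $e$ such that $\|e\|_p\le\theta$. From $b\lceil1+\kappa^2/\theta^2\rceil$ queries one can ensure, in addition and without knowing $x^*$, that*
$$|e^\top(x^*-x)|\le\theta,\qquad D\|e\|\le\sqrt n\,\theta .$$
*Each guarantee fails with probability at most $3e^{-cb}$.*

We call these the *coarse* and the *fine* estimate.

We also use three standard facts [14, Sec. 5]. If $\xi$ is a real log-concave random variable with mean $0$ and variance $s^2>0$, then its density is at most $1/s$, and
$$\Pr(\xi\ge0)\ge1/e,\qquad\Pr(|\xi|>ts)\le e^{1-t}.\tag{10}$$

### B. Tilting and cutting

The algorithm measures each subgradient against the spread of its current weights. A small subgradient is used in an exponential-weights update, where the noise averages out over many rounds. A large subgradient is estimated more carefully and then used to cut.

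**Theorem 3.** *In Examples 1 and 2, respectively,*
$$K(\varepsilon)\le C\ell^3\left(\frac{\sigma^2w^2}{\varepsilon^2}+n+\frac{n\sigma D}\varepsilon\right),\qquad K_V(\varepsilon)\le C\ell^3\big(S+n+n\sqrt S\big).$$

*Proof.* Set
$$\theta^2=\varepsilon^2+\frac{\tau^2}n+\kappa\varepsilon,\qquad\eta=\frac\varepsilon{50\theta^2},\qquad\mu=\frac\varepsilon{2\sqrt nLD},$$
$$H=n\log\frac e\mu,\qquad N=\Big\lceil\frac H{\eta\varepsilon}\Big\rceil,\qquad b=\lceil C\ell\rceil .$$
Then $H\le\eta\varepsilon N\le2H$.

*The algorithm.* Start from $p_1\propto e^{-n\psi}$ on $\mathsf X$. In round $t$, let $x_t$ be the mean of $p_t$. Write $\|\cdot\|_t$ and $\Lambda_t$ for the quantities attached to $p_t$, and put $g_t=g(x_t)$. Form a coarse estimate $\hat g_t$ of $g_t$, and do one of the following.

- *Tilt.* If $\|\hat g_t\|_t\le22\theta$, draw a fresh response $Y_t$ at $x_t$. Multiply $p_t$ by $\exp(-\eta Y_t^\top(x-x_t))$.
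- *Cut.* Otherwise, form a fine estimate $\tilde g_t$. Multiply $p_t$ by the indicator of $\{x:\tilde g_t^\top(x-x_t)\le2\theta\}$.

Normalizing gives an admissible density $p_{t+1}$. After $N$ tilts, output the average of the points $x_t$ at which they were made. Abort if $N'=\lceil16C_1H\rceil$ cuts occur first. The absolute constant $C_1$ is fixed in (12) below.

Let $x^*$ minimize $f$ on $\mathsf X$, and put $f^*=f(x^*)$. Let $B$ be the event that some estimate violates its guarantee in Lemma 4. Since $\log(N+N')=O(\ell)$, a large enough constant in $b$ ensures that $\Pr(B)\le\varepsilon/(4LD)$. Let $\mathcal T$ and $\mathcal C$ be the sets of tilt rounds and cut rounds that precede the first round with a violation. If there is no violation, they contain all rounds.

*Cuts.* If $t\in\mathcal C$, then $\|\tilde g_t\|_t>20\theta$. By (10) and the density bound, the cut removes a fraction of at least $1/e-1/10>1/4$ of the mass.

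It removes no point of $\mathsf X'=(1-\mu)x^*+\mu\mathsf X$. Indeed, $g_t^\top(x^*-x_t)\le0$, so every $x\in\mathsf X'$ satisfies
$$\tilde g_t^\top(x-x_t)\le\theta+\mu D\|\tilde g_t\|\le\theta+\mu(LD+\sqrt n\,\theta)\le2\theta .$$

*The potential.* Multiply $e^{-n\psi}$ by the factors from all rounds in $\mathcal T\cup\mathcal C$, and let $\mathcal Z$ be the average of this product over $\mathsf X$. Since $\psi\ge0$, following the rounds in order gives
$$\log\mathcal Z\le\sum_{t\in\mathcal T}\Lambda_t(-\eta Y_t)-|\mathcal C|/4 .$$
For a lower bound, restrict the integral to $\mathsf X'$, whose relative volume is $\mu^n$. Use $\psi\le1$ and Jensen's inequality. With $\bar x$ the centroid of $\mathsf X'$, this gives
$$\log\mathcal Z\ge-H+\eta\sum_{t\in\mathcal T}Y_t^\top(x_t-\bar x).$$
Consequently,
$$\eta\sum_{t\in\mathcal T}Y_t^\top(x_t-\bar x)+\frac{|\mathcal C|}4\le H+\sum_{t\in\mathcal T}\Lambda_t(-\eta Y_t).\tag{11}$$

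Whether $t\in\mathcal T$ is decided before $Y_t$ is drawn. For such $t$ we have $\|g_t\|_t\le23\theta$, and hence $\eta\|g_t\|_t\le1/2$. By Lemma 3, the conditional mean of $\Lambda_t(-\eta Y_t)$ is at most $C\eta^2\theta^2\le C\eta\varepsilon$. The conditional mean of $Y_t^\top(x_t-\bar x)$ is
$$g_t^\top(x_t-\bar x)\ge f(x_t)-f(\bar x)\ge f(x_t)-f^*-\varepsilon .$$
Taking expectations in (11) and using $|\mathcal T|\le N$, we get
$$\eta\,\mathbb E\sum_{t\in\mathcal T}\big(f(x_t)-f^*\big)+\frac{\mathbb E|\mathcal C|}4\le C_1H,\tag{12}$$
where $C_1$ does not depend on $N'$.

*Conclusion.* By (12) and Markov's inequality, the run aborts with probability at most $1/4+\Pr(B)\le1/2$. By (12) and convexity,
$$\mathbb E\big[\text{error}\cdot\mathbf 1_{\{\text{no abort}\}}\big]\le C_1\varepsilon+LD\Pr(B)\le(C_1+1)\varepsilon .$$
Restart after each abort, with at most $1+\lceil\log_2(LD/\varepsilon)\rceil$ runs in all. If they all abort, output any point of $\mathsf X$. The expected error is then at most $C\varepsilon$.

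Since $\kappa^2/\theta^2\le\kappa/\varepsilon$, one run uses at most
$$N(b+1)+N'b\,(3+\kappa/\varepsilon)\le C\ell^2\big(n+\tau^2/\varepsilon^2+n\kappa/\varepsilon\big)$$
queries. Dividing $\varepsilon$ by a constant proves the bound on $K$. Markov's inequality then gives the bound on $K_V$. ∎

Together with the results of Section V, the theorem has two immediate consequences.

**Corollary 2.** *For every convex body and the SOG oracle, if $\varepsilon\le\min\{cw/\sqrt n,\ \sigma w^2/(nD)\}$, then*
$$c\,\frac{\sigma^2w^2}{\varepsilon^2}\le K(\varepsilon)\le C\ell^3\,\frac{\sigma^2w^2}{\varepsilon^2}.$$

**Corollary 3.** *Let $\mathsf X=B_1^n$, $n\ge C$, $\varepsilon\le n^{-3/2}$, and $\nu=\sigma/\varepsilon\ge C$. For both Gaussian oracles,*
$$c\left(\nu^2\log n+\frac{n\nu^{2/5}}{\log n}\right)\le K(\varepsilon)\le C\ell^3\big(\nu^2\log n+n\nu\big).$$

The first corollary uses $w\le\sqrt n\,D$. The second uses $w^2\asymp\log n$, and the fact that $n\nu^{2/5}\le\nu^2$ whenever $\nu^{2/5}>n^{1/3}$.

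## VII. Concluding remarks

Noise that is cheap to average out at one point can still prevent an algorithm from reusing what it has learned at other points. As a result, the complexity of convex programming contains a term that grows with both the dimension and the noise level. Neither linear objectives nor noiseless oracles reveal this term.

We have not determined its exact order. On the $\ell_1$ ball, the exponent of $\sigma/\varepsilon$ in this term lies between $2/5$ and $1$. For bounded variance, the exponent of $S$ lies between $1/7$ and $1/2$. Closing these gaps is the main remaining problem. Our upper bounds count queries only, and we make no claim about running time. We also do not address the strongly convex and anytime bounds of [2].

## Appendix: Remaining proofs

### A. Proof of Proposition 2

Let $s=4\varepsilon/w$ and $\zeta\sim\mathcal N(0,s^2I_n)$. Take $f(x)=-\zeta^\top(x-x_0)$ for a fixed $x_0\in\mathsf X$. The responses of the SOG oracle do not depend on the queries. After $T\le\sigma^2/s^2$ of them, the posterior mean $\hat\zeta$ is a centered isotropic Gaussian vector with variance at most $s^2/2$ per coordinate. The average error is therefore at least
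$$\mathbb E\,h(\zeta)-\mathbb E\,h(\hat\zeta)\ge(1-2^{-1/2})\,sw>0.29\,sw .$$

The error never exceeds $D\|\zeta\|$. So the event $\|\zeta\|>1$ contributes at most $\sqrt{2\pi n}\,sw\Pr(\|\zeta\|>1)^{1/2}$. By Gaussian concentration, this is below $0.04\,sw$ when $s\sqrt n$ is less than a small constant. Hence some $\zeta$ with $\|\zeta\|\le1$ has expected error at least $sw/4=\varepsilon$.

For the FOG oracle, note that a noisy value at any $x\in\mathsf X$ can be simulated from an independent sample of $\zeta+(\sigma/D)G$. This sample and the noisy gradient together are equivalent to one sample with variance $\sigma^2/(1+D^2)$. ∎

### B. Proof of Lemma 3

We use the Brascamp–Lieb inequality [15]. If a density is proportional to $e^{-V}$ on an open convex set, where $V$ is $C^2$ and $\nabla^2V\succ0$, then its covariance is at most $\mathbb E(\nabla^2V)^{-1}$. In Example 2, the choice $\psi(x)=\|x\|^2/R^2$ gives the covariance bound at once.

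In Example 1, let $\Phi(\xi)=\mathbb E\,h(\xi+G/w)$. Jensen's inequality and subadditivity of $h$ give $h\le\Phi\le h+1$. Thus $\psi=\Phi^*+1$, where $\Phi^*$ is the convex conjugate, takes values in $[0,1]$ on $\mathsf X$ and is infinite elsewhere.

The function $\Phi$ is smooth. Its Hessian is positive definite, because otherwise $h$ would be affine along some direction and $\mathsf X$ would have empty interior. By Legendre duality [16, Thm. 26.5], $\nabla\Phi$ maps $\mathbb R^n$ bijectively onto the interior of $\mathsf X$, and there $(\nabla^2\psi)^{-1}=\nabla^2\Phi\circ\nabla\psi$. Since $\nabla h\in\mathsf X$ almost everywhere, Gaussian integration by parts gives
$$\operatorname{tr}\nabla^2\Phi(\xi)=w\,\mathbb E\,G^\top\nabla h(\xi+G/w)\le w\,\mathbb E\,h(G)=w^2 .$$
The Brascamp–Lieb inequality now yields $\operatorname{tr}\Sigma_p\le w^2/n$.

For the last assertion, note that $\nabla^2\Lambda_p(\xi)$ is the covariance of an admissible density for every $\xi$. In Example 1, use the identity
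$$\frac d{ds}\mathbb E\Lambda_p(\xi+\sqrt s\,G)=\tfrac12\,\mathbb E\operatorname{tr}\nabla^2\Lambda_p(\xi+\sqrt s\,G).$$
In Example 2, use Taylor's formula and unbiasedness. Either way,
$$\mathbb E\Lambda_p(-\eta Y)\le\Lambda_p(-\eta g)+\frac{\eta^2\tau^2}{2n}.$$
Finally, apply $e^t\le1+t+t^2e^{|t|}/2$ and the tail bound in (10) to the log-concave variable $-\eta g^\top(x-x_p)$, where $x\sim p$. This gives $\Lambda_p(-\eta g)\le C\eta^2\|g\|_p^2$ when $\eta\|g\|_p\le1/2$. ∎

### C. Proof of Lemma 4

In Example 1, use the sample mean. By Lemma 3, both estimates satisfy $\mathbb E\|e\|_p^2\le\theta^2/b$. The fine estimate also satisfies
$$\mathbb E\,|e^\top(x^*-x)|^2\le\theta^2/b,\qquad\mathbb E\,D^2\|e\|^2\le n\theta^2/b .$$
For $b\ge C$, a seminorm of a centered Gaussian vector exceeds $\sqrt b$ times its root mean square with probability at most $e^{-cb}$. A union bound finishes this case.

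In Example 2, use the median-of-means device of [1]. Let $b'\ge b$ be the number of samples, and put $\delta=\sigma_V\sqrt{b/b'}$. Form $\lfloor b/36\rfloor$ disjoint groups of $\lfloor36b'/b\rfloor$ samples each; here $b'/b$ is an integer. By Chebyshev's inequality, each group mean is within $\delta/3$ of $g(x)$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them are, except with probability $e^{-cb}$.

Output a group mean that is within $2\delta/3$ of more than half of the group means, or any group mean if there is none. Outside the exceptional event, $\|e\|\le\delta$. By Lemma 3, $\|e\|_p\le D\sigma_V/\sqrt n\le\theta$. For the fine estimate we also have $D\|e\|\le\theta$, which implies the other two bounds. ∎
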